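\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\TwoCat}{\mathbf{2\text{-}Cat}}
\newcommand{\Games}{\mathbf{Games}}
\newcommand{\Eq}{\mathbf{EqGames}}
\newcommand{\Comod}{\mathbf{Comod}}
\newcommand{\gt}{\boxtimes}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}[1]{\mathsf{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\topic}[1]{\medbreak\noindent\emph{\textbf{#1:}}}

\begin{document}
\title{Equivariant Template Games\\ and an asynchronous model of differential linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asynchronous template games of Melli\`es interpret multiplicative additive linear logic by comonoids and bicomodules for the Gray tensor product, in a way which detects deadlocks. He left open the extension of this semantics to differential linear logic. We first prove that no such extension exists inside the original bicategory. Even up to isomorphism of strategies, a game can be duplicated only when it is discrete. We then construct an extension by letting groupoids of polarized symmetries act on games. The result is a $\ast$-autonomous bicategory with biproducts whose strategies, taken up to isomorphism, form a model of full differential linear logic. It contains the original model as a full sub-bicategory, closed under the multiplicative and additive connectives. Its composition is the original one followed by a quotient under a free action, so that deadlocks are neither created nor resolved.
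\end{abstract}

\section{Introduction and overview}\label{s:intro}
A game semantics of concurrent higher-order programs has to deal with two kinds of permutation. Independent moves may be scheduled in different orders, and the model must remember the order if it is to see deadlocks. Copies of an argument may be listed in different orders, and the model must forget the order if contraction is to be commutative. This paper explains how to meet both requirements in template game semantics~\cite{M19a,M19b,M21}.

\topic{Asynchronous template games}
In the model of Melli\`es~\cite{M21}, a game $A$ is a labelled comonoid for the Gray tensor product $\gt$ of 2-categories. Its objects are positions, its 1-cells are trajectories, and its 2-cells are reschedulings. A strategy $S:A\to B$ is a 2-category with a bicomodule structure
\[ \op{coact}_S:S\longrightarrow A\gt S\gt B . \]
We call the objects of $S$ its \emph{states}. A simulation is a map of bicomodules. The composite $S;T$ of $S:A\to B$ and $T:B\to C$ is the equalizer
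\begin{equation}\label{e:cotensor}
S\gt_BT\longrightarrow S\gt T\rightrightarrows S\gt B\gt T
\end{equation}
of the two coactions of $B$. The two interleavings of a pair of independent moves are different 1-cells of a Gray tensor product. Hence two strategies which insist on opposite orders are stuck, as they should be. The cartesian product used in~\cite{M19a,M19b} loses this information.

The main theorem of~\cite{M21} says that the resulting bicategory $\Games$ is $\ast$-autonomous and has finite products. It is thus a model of multiplicative additive linear logic (MALL). The conclusion of that paper asks for an extension to differential linear logic (DiLL), which requires an exponential modality $A\mapsto{!A}$.

\topic{An obstruction to duplication}
We write $\Cl(\mathcal B)$ for the category obtained from a bicategory $\mathcal B$ by identifying isomorphic 1-cells, and $I$ for the unit game. The following notion retains very little of an exponential modality.

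\begin{definition}[Duplicator]
A duplicator for a game $A$ is a game $E$ with a strategy $U:E\to A\otimes A$ such that $U;\op{sym}\cong U$, and such that for every $S:I\to A$ there is some $F:I\to E$ with $F;U\cong S\otimes S$.
\end{definition}

Any linear exponential comonad on $\Cl(\Games)$ would provide a duplicator for every $A$. One takes $E={!A}$, lets $U$ be contraction followed by two derelictions, and lets $F$ be the promotion of $S$. Call a game \emph{discrete} when all its 1-cells and 2-cells are identities.

\begin{theorem}\label{t:nogo}
An asynchronous template game has a duplicator in $\Games$ if and only if it is discrete. In particular, the symmetric monoidal category $\Cl(\Games)$ carries no linear exponential comonad.
\end{theorem}

So if the original strategies and their isomorphisms are to be kept, new games must be added.

\topic{Polarized symmetries}
We want $!A$ to be the family of games $A^{\otimes n}$, with the symmetric groups acting by automorphisms. Composition should then divide by these actions. An arbitrary quotient would damage the scheduling: if $A$ has one move, dividing the square $A\gt A$ by the swap identifies its two interleavings. Quotients by \emph{free} actions cause no such damage. We enforce freeness by assigning symmetries to Player or to Opponent. This is a simple variant, for finite groups, of the kits of Fiore, Galal and Paquet~\cite{FGP}.

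All indexing groupoids in this paper are small and have finite automorphism groups. An automorphism $\alpha$ is \emph{elementary} when $\alpha^p=1$ for some prime $p$. In particular, identities are elementary.

\begin{definition}[Equivariant game]\label{d:game}
An equivariant game $A$ consists of
\begin{itemize}
\item a groupoid $G_A$;
\item a functor $a\mapsto A(a)$ from $G_A$ to asynchronous template games and label-preserving comonoid isomorphisms;
\item a sign $\sg\alpha\in\{-1,0,+1\}$ for each elementary automorphism of $G_A$, which is invariant under conjugation by morphisms of $G_A$ and vanishes exactly on identities.
\end{itemize}
\end{definition}

\begin{definition}[Equivariant strategy]\label{d:strat}
An equivariant strategy $S:A\to B$ is a functor $S:G_A\times G_B\to\TwoCat$ with an $A(a),B(b)$-bicomodule structure on $S(a,b)$, natural in $(a,b)$. We require that
\[ \sg\alpha\le\sg\beta \]
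whenever an elementary automorphism $(\alpha,\beta)$ of $(a,b)$ fixes a state of $S(a,b)$. A simulation is a natural family of bicomodule maps.
\end{definition}

\topic{Composition as a free quotient}
Equivariant strategies are composed by the formula
\begin{equation}\label{e:comp}
(S;T)(a,c)=\colim_{b\in G_B}\ S(a,b)\gt_{B(b)}T(b,c).
\end{equation}
An elementary automorphism $\beta$ of $b$ which fixes a state of the interaction satisfies $0\le\sg\beta$ because of $S$, and $\sg\beta\le0$ because of $T$. It is therefore the identity. A nontrivial finite group has an element of prime order, so the action in~\eqref{e:comp} is free.

Call a 2-functor $q$ a \emph{covering} when it is surjective on objects and, for each object $z$, maps the 1-cells and the 2-cells starting at $z$ bijectively onto those starting at $qz$. We can now state our main result.

\begin{theorem}\label{t:main}
Equivariant games, strategies and simulations form a $\ast$-autonomous bicategory $\Eq$ with finite biproducts, with the following properties.
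\begin{enumerate}
\item $\Games$ is the full sub-bicategory on the games with trivial groupoid. The inclusion preserves tensor product, negation and finite products.
\item For all $S:A\to B$ and $T:B\to C$, the 2-functors
\[ \coprod_{b}\,S(a,b)\gt_{B(b)}T(b,c)\longrightarrow(S;T)(a,c) \]
are coverings.
\item $\Cl(\Eq)$ is a model of differential linear logic, in which
\[ (!A)\langle a_1,\dots,a_n\rangle=A(a_1)\otimes\dots\otimes A(a_n). \]
\end{enumerate}
\end{theorem}

By the first item, a proof of an exponential-free sequent over ordinary games denotes a strategy in the exact sense of~\cite{M21}, even if it contains cuts on exponential formulas. By the second, a state of a composite is stuck if and only if the states representing it in~\eqref{e:cotensor} are stuck. The axioms meant in the third item are listed in \S\ref{s:axioms}.

\section{Related works and synopsis}
The closest model with exponentials is the homotopy model of Melli\`es~\cite{M19b}, whose span version was recently made explicit by Melli\`es, Olimpieri and Vaux Auclair~\cite{MOV}. Its tensor is the cartesian product of categories, which is the source of the problem with deadlocks analysed in~\cite{M21}. These authors observe that one candidate exponential, the free symmetric monoidal category $\Sym$, fails on strict spans. Theorem~\ref{t:nogo} excludes every candidate in the asynchronous model. To our knowledge, the question raised in~\cite{M21} had remained open.

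Several ingredients of our construction are borrowed. The use of $\Sym$ comes from generalized species~\cite{FGHW,FGH}. Deriving its laws from pullback squares follows~\cite{M19b,MOV}; see~\cite{CF,HM} for other span models. Controlling stabilizers is the idea behind Taylor's creeds~\cite{Taylor} and behind the stabilized profunctors of~\cite{FGP}, which form a model of DiLL. Those profunctors take values in sets, and so have no trajectories. Here the stabilizer condition is what makes quotients commute with the equalizers~\eqref{e:cotensor}. The spans of \S\ref{s:double} are a form of spans with local systems, as studied by Haugseng~\cite{Haugseng}.

Tsukada, Asada and Ong~\cite{TAO} build a model of linear logic from profunctors weighted in any symmetric monoidal closed category. Our objects and our formula for $!A$ resemble theirs. Applied to $\Cl(\Games)$, their construction has as morphisms formal families of isomorphism classes of strategies. A family of two strategies is different from their disjoint union, so the original model is not a full subcategory and its sums are not preserved.

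In game semantics, strategies saturated under symmetry go back to~\cite{BDER}. Separate Player and Opponent symmetries appear in~\cite{M03}, and in the models on event structures of~\cite{CCW,Paquet}. These works use other notions of strategy and do not treat Gray bicomodules.

\topic{Synopsis of the paper}
We collect what we need about $\Games$ in \S\ref{s:games} and prove Theorem~\ref{t:nogo} in \S\ref{s:nogo}. Free quotients are studied in \S\ref{s:free} and used in \S\ref{s:double} to construct $\Eq$. The MALL structure is described in \S\ref{s:star} and the exponential in \S\ref{s:exp}. We conclude in \S\ref{s:concl}. Three combinatorial proofs are given in the appendices.

\section{Asynchronous template games}\label{s:games}
\subsection{The Gray tensor product and its bicomodules}
Let $\TwoCat$ be the category of small 2-categories and strict 2-functors. We use four known facts. See~\cite{BG} for the first two, and~\cite[\S IV, VI, VIII]{M21} for the last two.

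\smallskip\noindent\textbf{(G1)} The tensor product $\gt$ is symmetric monoidal closed, so it preserves colimits in each variable. Its unit is the terminal 2-category.

\smallskip\noindent\textbf{(G2)} The objects of $X\gt Y$ are pairs of objects. A 1-cell with given source is a unique \emph{reduced word}, that is, a composable word of non-identity 1-cells taken alternately in the two factors. The canonical 2-functor $X\gt Y\to X\times Y$ is locally fully faithful. Hence a 2-functor into $X\gt Y$ amounts to a 2-functor into $X\times Y$ with a functorial lift on 1-cells.

\smallskip\noindent\textbf{(G3)} The tensor product $\gt$ preserves coreflexive equalizers in each variable.

\smallskip\noindent\textbf{(G4)} Comonoids, their homomorphisms and bicomodules form a symmetric monoidal weak double category $\Comod$, with composition~\eqref{e:cotensor}. A double cell with vertical sides $f,g$ is a 2-functor $\theta$ such that $\op{coact}\circ\theta=(f\gt\theta\gt g)\circ\op{coact}$. The interchange isomorphism
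\[
(S\gt_BT)\gt(S'\gt_{B'}T')\cong(S\gt S')\gt_{B\gt B'}(T\gt T')
\]
is the restriction of the symmetry of $\gt$.

\smallskip
Given (G3), fact (G4) is the dual of the usual construction of bimodules~\cite{Sh08}. We write $m^{(i)}$ for the letter $m$ played in the $i$-th factor, and read words from left to right.

\subsection{The labels of a strategy are redundant}
The template of games $\T_0$ is the free symmetric strict monoidal category on $\{O,P\}$, seen as a 2-category with one object. Its comultiplication is given by $d(P)=P^{(1)}P^{(2)}$ and $d(O)=O^{(2)}O^{(1)}$. A game is a comonoid $A$ with a homomorphism $\lambda_A:A\to\T_0$. The game $A\otimes B$ has underlying comonoid $A\gt B$, and each letter keeps its label. The game $A^\perp$ has the co-opposite comonoid, with $O$ and $P$ exchanged.

In~\cite{M21}, a strategy also carries a double cell $\lambda:S\to\T_1$ with sides $\lambda_A,\lambda_B$. Here $\T_1$ is built like $\T_0$ on four generators, with coaction
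\begin{align*}
O_s&\mapsto P^{(1)}O_s^{(2)}, & P_s&\mapsto P_s^{(2)}O^{(1)},\\
O_t&\mapsto O^{(3)}O_t^{(2)}, & P_t&\mapsto P_t^{(2)}P^{(3)}.
\end{align*}
We omitted $\lambda$ in the introduction for the following reason.

\begin{proposition}\label{p:labels}
Every bicomodule between games carries exactly one such $\lambda$. Hence $\Games(A,B)$ is the category of $A,B$-bicomodules.
\end{proposition}
\begin{proof}
Identify $\T_1$ with $\T_0\gt\T_0$ by sending $O_s,P_s,O_t,P_t$ to $P^{(1)},O^{(1)},O^{(2)},P^{(2)}$. The coaction becomes $d\gt d$, and the condition on $\lambda$ becomes
\[ (d\gt d)\circ\lambda=(\lambda_A\gt\lambda\gt\lambda_B)\circ\op{coact}_S . \]
Applying the counit to the two middle factors gives $\lambda=(\lambda_A\gt e_S\gt\lambda_B)\circ\op{coact}_S$, where $e_S$ is the terminal map. Conversely, this $\lambda$ satisfies the condition, because the coaction is coassociative and $\lambda_A,\lambda_B$ are homomorphisms. By uniqueness, every bicomodule map preserves labels.
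\end{proof}

\section{Why only discrete games can be duplicated}\label{s:nogo}
\subsection{Moves and test strategies}
A \emph{move} of a comonoid is a non-identity 1-cell $m$ such that $d(m)=m^{(1)}m^{(2)}$ or $d(m)=m^{(2)}m^{(1)}$. The following is proved in Appendix~\ref{a:moves}.

\begin{proposition}\label{p:moves}
A Gray comonoid with a non-identity 1-cell has a move.
\end{proposition}

For a strategy $V$ with target $B$, let $\op{out}_V:V\to B$ be its coaction followed by the projection on $B$. If $B=A\otimes A$, a \emph{twist} of $V$ is an automorphism $\theta$ of the 2-category $V$ such that $\op{out}_V\circ\theta=\op{sym}\circ\op{out}_V$.

For an object $z$ of a 2-category, let $Z(z)$ be the monoid of 2-cells $\id_z\Rightarrow\id_z$. It is commutative by the Eckmann--Hilton argument, and we write it additively. By (G2), we have $Z(z,z')=Z(z)\times Z(z')$ in a Gray tensor product.

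\begin{proposition}\label{p:test}
Let $A$ be a game which is not discrete, and let $N$ be the free commutative monoid on a set $X$. There is a strategy $S:I\to A$ with a state $o$ such that $Z(o)=N$, and such that every twist of $S\otimes S$ fixes $(o,o)$ and maps $X\times\{0\}$ into $\{0\}\times N$.
\end{proposition}
\begin{proof}
Suppose first that $A$ has a move $m:z\to z'$. Let $S$ have two objects and one non-identity 1-cell $\hat m:o\to o'$. Put $Z(o)=N$ and let all other 2-cells be identities. Define $\op{out}_S$ by sending $\hat m$ to $m$ and every 2-cell to an identity. Lift $(\id,\op{out}_S)$ to a 2-functor $S\to S\gt A$ by
\[ \hat m\mapsto\hat m^{(1)}m^{(2)}\qquad\text{or}\qquad\hat m\mapsto m^{(2)}\hat m^{(1)}, \]
according to the form of $d(m)$. The comodule laws hold on $\hat m$ by inspection, and then on 2-cells by (G2).

Let $\theta$ be a twist. It fixes $(o,o)$, which is the only object of $S\gt S$ receiving no non-identity 1-cell. The five 1-cells starting at $(o,o)$ have distinct images in $A\gt A$, so $\theta$ exchanges $\hat m^{(1)}$ and $\hat m^{(2)}$. Now $N\times\{0\}$ consists of the elements of $Z(o,o)$ which become identities when whiskered by $\hat m^{(1)}$. The same holds for $\{0\}\times N$ and $\hat m^{(2)}$. Hence $\theta$ exchanges these two submonoids.

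Suppose now that $A$ has no move. By Proposition~\ref{p:moves} all its 1-cells are identities, so some $Z(z)$ contains an element $\xi\neq0$. Let $S$ have one object $o$, one 1-cell, and $Z(o)=N$. The coaction sends $o$ to $(o,z)$ and each $x\in X$ to $(x,\xi)$. A twist permutes the free generators of $N\times N$. The generators $(x,0)$ lie over $(\xi,0)$, and the generators $(0,x)$ lie over the different element $(0,\xi)$. A twist therefore exchanges the two sets of generators.
\end{proof}

\subsection{Proof of Theorem~\ref{t:nogo}}
Suppose that $U:E\to A\otimes A$ is a duplicator and that $A$ is not discrete. The strategy $U;\op{sym}$ is $U$ with its right coaction transported along the symmetry. So the isomorphism $U\cong U;\op{sym}$ is a twist $\tau$ of $U$ which commutes with the coaction of $E$.

Choose a set $X$ of larger cardinality than the set of 2-cells of $U$. Take $S$ as in Proposition~\ref{p:test}, and take $F$ with an isomorphism of strategies
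\[ S\gt S\ \cong\ F\gt_EU\ \subseteq\ F\gt U . \]
The automorphism $F\gt\tau$ restricts to a twist of $F\gt_EU$, and thus induces a twist $\theta$ of $S\otimes S$. Let $(f,u)$ be the image of $(o,o)$. We obtain an injective homomorphism
\[ (\varphi,\psi):N\times N\longrightarrow Z(f)\times Z(u) \]
with $\varphi\theta=\varphi$ and $\psi\theta=\tau\psi$. By the choice of $X$, there are $x\ne y$ in $X$ with $\psi(x,0)=\psi(y,0)$. The two elements
\[ (x,0)+\theta(y,0)\qquad\text{and}\qquad(y,0)+\theta(x,0) \]
have the same image under $\varphi$ and under $\psi$, so they are equal. But their first components are $x$ and $y$, by Proposition~\ref{p:test}. This is a contradiction.

Conversely, let $A$ be discrete. A strategy $I\to A$ is then a family $(S_z)_{z\in A}$ of 2-categories. Let $E$ be the discrete game of unordered pairs $[z,z']$, and let $U$ be the span of sets $E\leftarrow A\times A=A\gt A$. Then $U;\op{sym}\cong U$. Choose an ordering of each pair and put $F_{[z,z']}=S_z\gt S_{z'}$. Since $\gt$ is symmetric, $F;U\cong S\otimes S$.\hfill$\square$

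\section{Free quotients of 2-categories}\label{s:free}
A functor $X:D\to\TwoCat$ on a groupoid is \emph{free} when no non-identity automorphism of any $d\in D$ fixes an object of $X(d)$. By (G1), colimits of comodules are computed on the underlying 2-categories. Our construction rests on the following property, proved in Appendix~\ref{a:free}.

\begin{proposition}\label{p:free}
Let $X:D\to\TwoCat$ be free.
\begin{enumerate}
\item[(a)] In each dimension, the set of cells of $\colim X$ is the colimit of the sets of cells of the $X(d)$. The 2-functor $\coprod_dX(d)\to\colim X$ is a covering.
\item[(b)] If $X$ is a diagram of right $B$-comodules and $Y$ is a left $B$-comodule, the canonical map
\[ \colim_d\,(X(d)\gt_BY)\longrightarrow(\colim_dX(d))\gt_BY \]
is invertible. The same holds with left and right exchanged.
\end{enumerate}
\end{proposition}

\section{The weak double category\\ of equivariant strategies}\label{s:double}
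From now on, games and strategies are equivariant unless we call them ordinary. Coactions are transported along isomorphisms of comonoids without further mention. For functors of groupoids $t:K\to H$ and $s:L\to H$, we write $K\times_HL$ for the \emph{homotopy pullback}, whose objects are the triples $(k,\,tk\to sl,\,l)$. A square commuting up to isomorphism is a homotopy pullback when its comparison functor to $K\times_HL$ is an equivalence.

\subsection{Spans and their realizations}
It is convenient to present strategies using other indexing groupoids than $G_A\times G_B$.

\begin{definition}
A span $M=(K,s,t,M)$ from $A$ to $B$ consists of a groupoid $K$, functors $s:K\to G_A$ and $t:K\to G_B$, and a functor $M:K\to\TwoCat$ with a natural $A(sk),B(tk)$-bicomodule structure. We require:
\begin{itemize}
\item[(S)] if an elementary automorphism $\kappa$ of $k$ fixes a state of $M(k)$, then $\sg s\kappa\le\sg t\kappa$, and both signs vanish only if $\kappa=1$.
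\end{itemize}
\end{definition}

A strategy is exactly a span whose legs are the projections of $G_A\times G_B$. By listing the possible pairs of signs, one sees that (S) is equivalent to:
\begin{itemize}
\item[(S$'$)] if $\kappa$ has prime order and fixes a state, then $\sg s\kappa=-1$ or $\sg t\kappa=+1$.
\end{itemize}
Every $\kappa\neq1$ has a power of prime order, so (S) also implies:
\begin{itemize}
\item[(F)] if any automorphism $\kappa$ fixes a state and satisfies $s\kappa=1$ and $t\kappa=1$, then $\kappa=1$.
\end{itemize}

The \emph{realization} of $M$ is its left Kan extension along $(s,t)$:
\begin{equation}\label{e:real}
[M](a,b)=\colim_{(k,\ u:sk\to a,\ v:tk\to b)}M(k).
\end{equation}
This diagram of $A(a),B(b)$-bicomodules is free by (F). A strategy is isomorphic to its own realization. Up to isomorphism, $[M]$ is unchanged if we restrict $M$ along an equivalence $K'\to K$, or transport it along natural isomorphisms of its legs.

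\begin{proposition}\label{p:real}
The realization of a span is a strategy.
\end{proposition}
\begin{proof}
Suppose that $(\alpha,\beta)^p=1$ and that $(\alpha,\beta)$ fixes the class of a state $x$ of index $(k,u,v)$. By Proposition~\ref{p:free}(a), some automorphism $\kappa$ of $k$ fixes $x$ and satisfies $s\kappa=u^{-1}\alpha u$ and $t\kappa=v^{-1}\beta v$. Property (F) gives $\kappa^p=1$. Then (S) gives $\sg\alpha=\sg s\kappa\le\sg t\kappa=\sg\beta$.
\end{proof}

\subsection{Horizontal composition}
Let $M:A\to B$ and $N:B\to C$ be spans indexed by $K$ and $L$. Define $M*N$ on $K\times_{G_B}L$, with the two outer legs, by
\[ (M*N)(k,\,tk\to sl,\,l)=M(k)\gt_{B(sl)}N(l). \]
This is a span. Indeed, suppose that an elementary $(\kappa,\lambda)$ fixes a state $(x,y)$. Then $\kappa$ fixes $x$, $\lambda$ fixes $y$, and $t\kappa$ is conjugate to $s\lambda$. Hence
\[ \sg s\kappa\le\sg t\kappa=\sg s\lambda\le\sg t\lambda . \]
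If the outer signs vanish, then all four do, and so $\kappa=\lambda=1$.

For strategies $S$ and $T$, the groupoid indexing $S*T$ is equivalent to $G_A\times G_B\times G_C$. So $[S*T]$ is the composite $S;T$ of~\eqref{e:comp}, which is a strategy by Proposition~\ref{p:real}. The diagram in~\eqref{e:comp} is free by (F). Proposition~\ref{p:free}(a) now proves item~2 of Theorem~\ref{t:main}.

\begin{proposition}\label{p:comp}
For all composable spans, $[M];[N]\cong[M*N]$.
\end{proposition}
\begin{proof}
Substitute~\eqref{e:real} in~\eqref{e:comp} and apply Proposition~\ref{p:free}(b) on each side. This expresses $([M];[N])(a,c)$ as the colimit of $M(k)\gt_{B(b)}N(l)$ over the groupoid of all triples $(k,b,l)$ equipped with morphisms
\[ sk\to a,\qquad tk\to b\leftarrow sl,\qquad tl\to c . \]
Forget $b$ and retain the induced morphism $tk\to sl$. This is an equivalence onto the groupoid which indexes $[M*N](a,c)$. It is compatible with the two diagrams and natural in $(a,c)$.
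\end{proof}

The copycat strategy $\op{cc}_A$ is the realization of $(G_A,\id,\id,A)$. Explicitly, $\op{cc}_A(a,a')$ is the sum of one copy of $A(a)$ for each morphism $a\to a'$.

\subsection{The tensor product}
For signs $i$ and $j$, let $i\odot j$ be $-1$ if one of them is $-1$, and $\max(i,j)$ otherwise. This operation is associative, commutative and monotone. Its unit is $0$, and $i\odot j=0$ only when $i=j=0$. We define $G_{A\otimes B}=G_A\times G_B$ and
\begin{align*}
(A\otimes B)(a,b)&=A(a)\otimes B(b),\\
\sg(\alpha,\beta)&=\sg\alpha\odot\sg\beta .
\end{align*}
The unit is $I$ with the trivial groupoid. The tensor product of two spans is indexed by $K\times K'$ and has values $M(k)\gt M'(k')$. It satisfies (S) by the properties of $\odot$. Strategies are closed under this operation, and (G1) gives
\begin{equation}\label{e:tens}
[M]\otimes[M']\cong[M\otimes M'].
\end{equation}

\subsection{Vertical maps and double cells}
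A \emph{renaming} $f:A\to B$ is a functor $f:G_A\to G_B$ with a natural isomorphism of ordinary games $\phi_a:A(a)\to B(fa)$, such that $\sg f\alpha\le\sg\alpha$ for every elementary $\alpha$. It is \emph{exact} when equality always holds. Both classes are closed under composition and tensor product.

Our vertical maps are the exact renamings. A double cell $S\Rightarrow S'$ with sides $(f,\phi)$ and $(g,\psi)$ is a natural family of double cells $S(a,b)\to S'(fa,gb)$ of $\Comod$ with sides $\phi_a$ and $\psi_b$.

\begin{proposition}\label{p:double}
These data form a symmetric monoidal weak double category. Its horizontal bicategory $\Eq$ is a symmetric monoidal bicategory.
\end{proposition}
\begin{proof}
Double cells are composed vertically and tensored pointwise. They are composed horizontally in $\Comod$ on each term of~\eqref{e:comp}. The horizontal identity cell on $(f,\phi)$ maps the summand $\alpha$ of $\op{cc}_A$ to the summand $f\alpha$ by $\phi$. The constraints are as follows.

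\emph{Associativity.} By Proposition~\ref{p:free}(b), any bracketing of $S_1;\dots;S_n$ is the colimit, over the product of the intermediate groupoids, of the same bracketing computed in $\Comod$. The associator is the colimit of the associators of $\Comod$.

\emph{Units.} The value $(\op{cc}_A;S)(a,b)$ is a colimit over the groupoid of morphisms $a\to a'$, in which $\id_a$ is terminal. The injection of $A(a)\gt_{A(a)}S(a,b)$ is therefore invertible. The left unitor is its inverse followed by the unitor of $\Comod$. The right unitor is similar.

\emph{Interchange.} By (G1), a tensor product of colimits over $G_B$ and $G_{B'}$ is a colimit over $G_B\times G_{B'}$. The interchange is the colimit of the isomorphisms of (G4). Distributivity of $\gt$ over sums gives $\op{cc}_{A\otimes B}\cong\op{cc}_A\otimes\op{cc}_B$.

Each naturality or coherence axiom equates two maps out of an expression built from strategies and copycats by composition and tensor. By the above, such an expression is a colimit of the same expressions computed in $\Comod$. By naturality in the indices, it suffices to compare the two maps on the terms where each copycat contributes a summand indexed by an identity. On these terms, the axiom is the corresponding axiom of $\Comod$ followed by a colimit injection. It therefore holds.

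For exact $f$ and $g$, the restriction $S'(f-,g-)$ is a strategy. Any double cell into $S'$ with sides $fh$ and $gh'$ factors uniquely through it by a cell with sides $h$ and $h'$. The existence of these restrictions is equivalent to that of companions and conjoints for all vertical maps~\cite[Thm.~4.1]{Sh08}. Finally, Shulman proves that a symmetric monoidal double category with companions and conjoints has a symmetric monoidal horizontal bicategory, whose constraint 1-cells are the companions of the vertical constraints~\cite{Sh10}.
\end{proof}

\subsection{How renamings act as strategies}\label{s:rules}
A renaming $f:A\to B$ defines a strategy $f^*:B\to A$. When $f$ is exact, it also defines $f_*:A\to B$. They are
\[ f^*=[G_A,f,\id,A],\qquad f_*=[G_A,\id,f,A]. \]
For exact $f$, these are the conjoint $\op{cc}_B(-,f-)$ and the companion $\op{cc}_B(f-,-)$. Two renamings $(f,\phi)$ and $(f',\phi')$ are \emph{isomorphic} when there is a natural isomorphism $\nu:f\Rightarrow f'$ with $B(\nu)\circ\phi=\phi'$. They then define isomorphic strategies.

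By Proposition~\ref{p:comp} and the unit laws of $\Comod$, composition with these strategies has a simple description.
\begin{itemize}
\item[(R1)] The strategy $f^*;[M]$ is realized by replacing the leg $s$ of $M$ by $fs$. Likewise, $[M];g_*$ is realized by replacing $t$ by $gt$.
\item[(R2)] The strategy $[M];g^*$ is realized by restricting $M$ to the homotopy pullback of $t$ and $g$. Likewise, $f_*;[M]$ is realized by restricting $M$ to that of $f$ and $s$.
\end{itemize}
From (R1) and~\eqref{e:tens} we get
\begin{equation}\label{e:funct}
\begin{aligned}
(gf)^*&\cong g^*;f^*, & (f\otimes g)^*&\cong f^*\otimes g^*,\\
(gf)_*&\cong f_*;g_*, & (f\otimes g)_*&\cong f_*\otimes g_* .
\end{aligned}
\end{equation}
Let $fl\cong gr$ be a square of renamings, with $f$ and $r$ exact, whose square of groupoids is a homotopy pullback. Then (R1) and (R2) give the Beck--Chevalley isomorphism
\begin{equation}\label{e:BC}
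f_*;g^*\cong l^*;r_* .
\end{equation}
Finally, suppose that $f$ is exact and is an equivalence of groupoids. Then $f^*;f_*\cong\op{cc}_B$ by (R1), and $f_*;f^*\cong\op{cc}_A$ by~\eqref{e:BC}.

\section{The star-autonomous bicategory\\ of equivariant games}\label{s:star}
We call a symmetric monoidal bicategory $\ast$-autonomous when each $-\otimes B$ has a right biadjoint $B\multimap-$, and there is an object $\bot$ for which all the canonical maps $A\to(A\multimap\bot)\multimap\bot$ are equivalences.

Let $A^\perp$ have the groupoid $G_A$, the opposite signs, and the ordinary games $A(a)^\perp$. Put $B\multimap C=(B\otimes C^\perp)^\perp$ and $\bot=I$.

\begin{proposition}
$\Eq$ is $\ast$-autonomous.
\end{proposition}
\begin{proof}
A coaction of a tensor product of comonoids is a pair of commuting coactions. A left coaction is a right coaction of the co-opposite comonoid. Hence strategies $A\otimes B\to C$ and $A\to(B\multimap C)$ consist of the same data, namely a functor on $G_A\times G_B\times G_C$ with three commuting coactions. In both cases, the conclusion of (S$'$) reads
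\[ \sg\alpha=-1\quad\text{or}\quad\sg\beta=-1\quad\text{or}\quad\sg\gamma=+1 . \]
This gives an isomorphism of categories
\[ \Lambda:\Eq(A\otimes B,C)\cong\Eq(A,B\multimap C). \]

For ordinary bicomodules, the counit of $B$ induces an isomorphism $(R\gt B)\gt_{A\gt B}S\cong R\gt_AS$, whose inverse is induced by the coaction of $B$ on $S$. Now take strategies $R:A'\to A$ and $S:A\otimes B\to C$, and eliminate the copycat as in the construction of the unitors. We find that $\Lambda((R\otimes\op{cc}_B);S)$ and $R;\Lambda S$ are both
\[ (a',b,c)\longmapsto\colim_a\ R(a',a)\gt_{A(a)}S(a,b,c), \]
naturally in $R$. Put $\op{ev}=\Lambda^{-1}(\op{cc}_{B\multimap C})$. Then $R\mapsto(R\otimes\op{cc}_B);\op{ev}$ is isomorphic to $\Lambda^{-1}$, and so is an equivalence. This is the universal property of the right biadjoint.

We have $A\multimap\bot=A^\perp$ and $A^{\perp\perp}=A$, up to unitors. The canonical map $A\to A^{\perp\perp}$ is obtained from $\op{cc}_{A^\perp}$ by moving each of its two coactions to the other side. The result is isomorphic to $\op{cc}_A$, so it is an equivalence.
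\end{proof}

Let $A\oplus B$ be given by $A$ and $B$ on the two summands of $G_A+G_B$, and let $0$ have the empty groupoid. The injections $\iota_1,\iota_2$ are exact renamings.

\begin{proposition}
The operation $\oplus$ is a biproduct, with zero object $0$. The monoidal category $\Cl(\Eq)$ is enriched in commutative monoids. Item~1 of Theorem~\ref{t:main} holds.
\end{proposition}
\begin{proof}
A strategy or simulation into or out of $A\oplus B$ is the pair of its restrictions. By (R2), restriction is composition with $\iota_i^*$ or $\iota_{i*}$. These are therefore the projections of a product and the injections of a coproduct. The hom-categories into and out of $0$ are terminal.

Let $S+S'$ be the pointwise disjoint union, with the empty strategy as zero. Finite sums are preserved by $\otimes$ because of (G1). They are preserved by composition because of Proposition~\ref{p:free}(b), applied with $D$ discrete.

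When all groupoids are trivial, the sign condition is empty and~\eqref{e:comp} is~\eqref{e:cotensor}. By Proposition~\ref{p:labels} we recover $\Games$, with its hom-categories, composition, tensor product and negation. The inclusion preserves sums of strategies. In a category enriched in commutative monoids, finite products are biproducts and are characterized by equations between sums of composites. Hence the inclusion preserves them.
\end{proof}

\section{The exponential modality}\label{s:exp}
\subsection{Models of differential linear logic}\label{s:axioms}
We use the standard axiomatization by a storage modality with a codereliction~\cite{BCS,BCLS}. A model of DiLL is a $\ast$-autonomous category with finite biproducts and the following structure.

\smallskip\noindent\textbf{(D1)} There is a comonad $(!,\op{dig},\op{der})$, with a natural commutative comonoid structure $(\op{contr},\op{weak})$ on $!A$ for which $\op{dig}$ is a homomorphism.

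\smallskip\noindent\textbf{(D2)} The map $\op{weak}:{!0}\to I$ is invertible, and so is
\[ \chi=\op{contr};(!\op{pr}_1\otimes{!\op{pr}_2}):\ !(A\oplus B)\to{!A}\otimes{!B}. \]

These axioms make $!$ a linear exponential comonad~\cite{BCLS}. They define $\op{cocontr}=\chi^{-1};{!\nabla}$, where $\nabla$ is the codiagonal. They also define $\op{coweak}$, as $\op{weak}^{-1}$ followed by the image under $!$ of the map $0\to A$.

\smallskip\noindent\textbf{(D3)} There is a natural map $\op{coder}:A\to{!A}$ such that
\begin{align}
\op{coder};\op{weak}&=0,\qquad\op{coder};\op{der}=\id,\label{e:d1}\\
\op{coder};\op{contr}&=\op{coder}\otimes\op{coweak}+\op{coweak}\otimes\op{coder},\label{e:d2}\\
\op{d}_A;\op{dig}&=(\op{contr}\otimes\id_A);(\op{dig}\otimes\op{d}_A);\op{d}_{!A}.\label{e:d3}
\end{align}
Here $\op{d}_A=(\id\otimes\op{coder});\op{cocontr}:{!A}\otimes A\to{!A}$.

\subsection{The exponential of a game}
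The groupoid $\Sym G$ has finite lists of objects of $G$ as objects. A morphism $\langle a_1,\dots,a_n\rangle\to\langle a'_1,\dots,a'_n\rangle$ is a permutation $\pi$ with morphisms $\alpha_i:a_i\to a'_{\pi i}$. We put
\[ G_{!A}=\Sym G_A,\qquad(!A)\langle a_1,\dots,a_n\rangle=\bigotimes_iA(a_i), \]
where permutations act through the symmetry of $\gt$. If $(\pi,\vec\alpha)$ is elementary, then so is $\alpha_i$ whenever $\pi i=i$. We may therefore define
\begin{equation}\label{e:sign}
\sg(\pi,\vec\alpha)=\epsilon(\pi)\odot\bigodot_{\pi i=i}\sg\alpha_i ,
\end{equation}
where $\epsilon(\id)=0$ and $\epsilon(\pi)=+1$ for $\pi\ne\id$. This sign is invariant under conjugation and vanishes exactly on identities. Applying a renaming $f$ to each entry gives a renaming $!f$, which is exact if $f$ is.

The singleton list, concatenation, the empty list and flattening define
\begin{align*}
\eta&:A\to{!A}, & \op{cat}&:{!A}\otimes{!A}\to{!A},\\
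\op{nil}&:I\to{!A}, & \mu&:{!!A}\to{!A}.
\end{align*}
In each case $\phi$ is the rebracketing isomorphism. The first three are exact renamings by~\eqref{e:sign}.

To see that $\mu$ is a renaming, let $\omega$ be an elementary automorphism of a list of lists. If $\sg\omega=-1$, then $\omega$ fixes an inner list, fixes an entry of it, and acts on this entry with sign $-1$. Hence $\sg\mu\omega=-1$. If $\sg\omega=0$, then $\mu\omega=1$. In all cases $\sg\mu\omega\le\sg\omega$. Note that $\mu$ is not exact, since it sends the exchange of two empty lists to an identity. We will only use $\mu^*$.

We also need the renamings
\begin{align*}
\partial_A&=\op{cat}\circ(\id\otimes\eta):{!A}\otimes A\to{!A},\\
l&=(\op{cat}\otimes\id)\circ(\mu\otimes\id\otimes\id),\\
r&=\partial_{!A}\circ(\id\otimes\partial_A),
\end{align*}
where $l$ and $r$ have source ${!!A}\otimes{!A}\otimes A$. Both $\partial_A$ and $r$ are exact, and $\partial_A\circ l=\mu\circ r$. The following facts about groupoids of lists are familiar from the span model. We prove them in Appendix~\ref{a:pb}.

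\begin{proposition}\label{p:pb}
\begin{enumerate}
\item[(a)] $\Sym$ preserves homotopy pullbacks.
\item[(b)] The naturality squares of $\eta$, $\op{cat}$, $\op{nil}$ and $\mu$ at a product projection are homotopy pullbacks.
\item[(c)] The homotopy pullbacks of $\eta:G\to\Sym G$ with $\op{nil}$, $\eta$ and $\op{cat}$ are equivalent to $\varnothing$, $G$ and $G+G$. In the last case, the two summands send $a$ to $(\langle a\rangle,\langle\rangle)$ and to $(\langle\rangle,\langle a\rangle)$.
\item[(d)] The square $\partial_A\circ l=\mu\circ r$ is a homotopy pullback.
\end{enumerate}
\end{proposition}

\subsection{The exponential of a strategy}
Let $M:A\to B$ be a span. Define $\Sym M:{!A}\to{!B}$ on $\Sym K$, with legs $\Sym s$ and $\Sym t$, by
\[ (\Sym M)\langle k_1,\dots,k_n\rangle=M(k_1)\gt\dots\gt M(k_n). \]
We check (S). Suppose that an elementary $(\pi,\vec\kappa)$ fixes a state $(x_1,\dots,x_n)$. When $\pi i=i$, the automorphism $\kappa_i$ fixes $x_i$, so $\sg s\kappa_i\le\sg t\kappa_i$. The required inequality follows from~\eqref{e:sign} and the monotonicity of $\odot$. If both of its sides vanish, then $\pi=\id$ and all $s\kappa_i$ and $t\kappa_i$ are identities. Hence all $\kappa_i$ are identities.

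For a strategy $S$ we put $!S=[\Sym S]$. It is empty on lists of different lengths, and on lists of length $n$ it is
\[ (!S)(\vec a,\vec b)\cong\coprod_{\pi\in\mathfrak S_n}S(a_1,b_{\pi1})\gt\dots\gt S(a_n,b_{\pi n}). \]

\begin{proposition}\label{p:bang}
For every span, $![M]\cong[\Sym M]$. The operation $!$ is an endofunctor of $\Cl(\Eq)$. It satisfies $!(f^*)\cong(!f)^*$, and $!(f_*)\cong(!f)_*$ for exact $f$.
\end{proposition}
\begin{proof}
We compute the Kan extension $[\Sym M]$ in two steps, along
\[ \Sym K\to\Sym(G_A\times G_B)\to\Sym G_A\times\Sym G_B . \]
Consider the comma groupoid of the first functor over a list of pairs $(a_i,b_i)$. It is equivalent to its full subgroupoid of objects whose permutation is the identity. This subgroupoid is the product of the groupoids which index the $[M](a_i,b_i)$. By (G1), the first step therefore produces $\Sym[M]$. The second produces $![M]$.

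The claims about renamings and identities follow by taking for $M$ the spans which define them. Clearly $!$ preserves isomorphisms of strategies. Finally,
\[ !(S;T)\cong[\Sym(S*T)]\cong[\Sym S*\Sym T]\cong{!S};{!T}. \]
The middle isomorphism comes from Proposition~\ref{p:pb}(a) on the indices and from the $n$-fold interchange of (G4) on the values. The interchange commutes with permutations of the $n$ factors because $\Comod$ is symmetric monoidal. The last isomorphism is Proposition~\ref{p:comp}.
\end{proof}

\subsection{Verification of the axioms}
We now work in $\Cl(\Eq)$ and define
\begin{gather*}
\op{der}=\eta^*,\qquad\op{dig}=\mu^*,\qquad\op{coder}=\eta_*,\\
\op{contr}=\op{cat}^*,\qquad\op{weak}=\op{nil}^* .
\end{gather*}

\topic{Naturality}
Let $S:A\to B$ be a strategy, with legs $s,t$ on $K=G_A\times G_B$. Let $h$ be one of $\eta$, $\mu$, $\op{cat}$, $\op{nil}$. Let $M$ be, respectively, the span
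\[ S,\qquad\Sym\Sym S,\qquad\Sym S\otimes\Sym S,\qquad\op{cc}_I . \]
By Proposition~\ref{p:bang} and~\eqref{e:tens}, its realization is respectively $S$, $!!S$, ${!S}\otimes{!S}$ or $\id_I$.

By (R2), the strategy $!S;h_B^*$ is realized by restricting $\Sym S$ to the homotopy pullback of $\Sym t$ and $h_B$. By Proposition~\ref{p:pb}(b), this is the restriction of $\Sym S$ along $h_K$. After rebracketing, it is the span $M$ with its left leg composed with $h_A$. So (R1) gives
\[ !S;h_B^*=h_A^*;[M]. \]
This proves that $\op{der}$, $\op{dig}$, $\op{contr}$ and $\op{weak}$ are natural. The same argument with $\Sym s$ gives $\eta_{A*};{!S}=S;\eta_{B*}$, so $\op{coder}$ is natural too.

\topic{The comonad and its comonoids}
As functors of groupoids, $\eta$ and $\mu$ satisfy the monad laws, $\op{cat}$ and $\op{nil}$ satisfy the monoid laws, and $\mu$ is a monoid homomorphism. The exchange of two blocks gives an isomorphism $\op{cat}\circ\op{sym}\cong\op{cat}$. These are also equalities, respectively an isomorphism, of renamings. Indeed, in each case the two isomorphisms of ordinary games to be compared are canonical and permute the tensor factors in the same way, so Mac Lane's coherence theorem applies. By~\eqref{e:funct} and Proposition~\ref{p:bang}, the operation $f\mapsto f^*$ turns these laws into (D1).

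\topic{The Seely isomorphisms}
Since $\op{pr}_i=\iota_i^*$, we have $\chi=j^*$ for the exact renaming
\[ j=\op{cat}\circ(!\iota_1\otimes{!\iota_2}):{!A}\otimes{!B}\to{!(A\oplus B)} . \]
Its functor is fully faithful, because no morphism connects $G_A$ with $G_B$. It is essentially surjective, because every list can be sorted. So $\chi$ has inverse $j_*$. The renaming $\op{nil}:I\to{!0}$ is an isomorphism. This proves (D2).

The codiagonal is $\op{fold}_*$, for the evident exact renaming $\op{fold}:A\oplus A\to A$. Since $!\op{fold}\circ j=\op{cat}$, we get $\op{cocontr}=\op{cat}_*$. In the same way $\op{coweak}=\op{nil}_*$. Consequently $\op{d}_A=(\partial_A)_*$.

\topic{The differential axioms}
By~\eqref{e:BC} and Proposition~\ref{p:pb}(c),
\begin{gather*}
\eta_*;\op{nil}^*=0,\qquad\eta_*;\eta^*=\id,\\
\eta_*;\op{cat}^*=(\eta\otimes\op{nil})_*+(\op{nil}\otimes\eta)_* .
\end{gather*}
For the last equation, note that a span indexed by a disjoint union realizes a sum. These are~\eqref{e:d1} and~\eqref{e:d2}. By~\eqref{e:BC}, Proposition~\ref{p:pb}(d) and~\eqref{e:funct},
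\begin{align*}
(\partial_A)_*;\mu^*&=l^*;r_*\\
&=(\op{cat}^*\otimes\id);(\mu^*\otimes\id\otimes\id);(\id\otimes\op{d}_A);\op{d}_{!A}\\
&=(\op{contr}\otimes\id);(\op{dig}\otimes\op{d}_A);\op{d}_{!A}.
\end{align*}
This is the chain rule~\eqref{e:d3}, and the proof of Theorem~\ref{t:main} is complete.\hfill$\square$

\section{Conclusion and future works}\label{s:concl}
The asynchronous template semantics of MALL extends to differential linear logic with no change to its strategies, simulations or deadlocks. New games are unavoidable. By Theorem~\ref{t:nogo} and the fullness of the inclusion, the exponential of a non-discrete ordinary game is never equivalent to an ordinary game.

Two questions remain. We have proved the exponential laws up to invertible simulation, and have not checked the higher coherence of a linear exponential pseudocomonad in the sense of~\cite{FGH}. Also, the proof of Theorem~\ref{t:nogo} uses strategies with arbitrarily many 2-cells on an identity. It does not decide what happens for strategies generated by asynchronous graphs, or for equivalences coarser than isomorphism.

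\appendices
\section{Proof of the existence of moves (Prop.~\ref{p:moves})}\label{a:moves}
The argument adapts the word calculus for comonoids in groups and monoids~\cite{Kan,BH}. By the counit laws, both projections of $d(f)$ are equal to $f$. So whenever $f$ is not an identity, the reduced word $d(f)$ contains letters from both factors.

Take such an $f$. Passing to the co-opposite comonoid if necessary, we may assume that $d(f)=m^{(1)}n^{(2)}\cdots$. Coassociativity gives
\[ d(m)^{(1,2)}\,n^{(3)}\cdots\ =\ m^{(1)}\,d(n)^{(2,3)}\cdots \]
in $A\gt A\gt A$. Both sides are reduced, since the substituted blocks are nonempty reduced words separated by letters of the remaining factor.

Compare the prefixes which precede the first letter of the third factor. On the left, this prefix is $d(m)$. On the right, $d(n)^{(2,3)}$ alternates and contains a letter of the third factor, so the prefix is $m^{(1)}$ or $m^{(1)}c^{(2)}$ for some $c$. The second projection of $d(m)$ is $m$. Hence $d(m)=m^{(1)}m^{(2)}$.\hfill$\square$

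\section{Proof of the preservation\\ of free quotients (Prop.~\ref{p:free})}\label{a:free}
(a) Coproducts of 2-categories are computed in each dimension. So we may assume that $D$ is a group $\Gamma$ acting on $X$, freely on objects. An element fixing a cell fixes its source object, so the action is free in every dimension.

Let $j\in\{0,1\}$, and suppose that the $j$-dimensional target of a cell $x$ is in the same orbit as the $j$-dimensional source of a cell $y$. Then exactly one translate $\gamma y$ is composable with $x$ in dimension $j$. Define the composite of the two orbits as the orbit of this composite. It does not depend on the representatives. Every composable triple of orbits, and every $2\times2$ grid, lifts to $X$ by translating its cells one after another. So the orbits form a 2-category. An invariant 2-functor out of $X$ factors uniquely through it, which makes it the colimit.

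An orbit starting at the class of $z$ has exactly one representative starting at $z$. This is the covering property.

(b) Consider the equalizers
\[ X(d)\gt_BY\to X(d)\gt Y\overset{f,g}{\rightrightarrows}X(d)\gt B\gt Y, \]
where the counit of $B$ gives a natural common retraction $\rho$ of $f$ and $g$. The three diagrams map naturally to $X$, so they are free and (a) applies to each of them. By (G1), the colimit of the parallel pair is the pair which defines $(\colim X)\gt_BY$.

Equalizers of 2-functors are also computed in each dimension. The comparison map is injective, because an inclusion of $D$-sets induces an inclusion of orbit sets. For surjectivity, let $x$ be a cell of $X(d)\gt Y$ whose class is equalized. Then $fx=\gamma\,gx$ for some automorphism $\gamma$ of $d$. Applying $\rho$ gives $x=\gamma x$, so $\gamma=1$ by freeness. Thus $x$ is a cell of $X(d)\gt_BY$.\hfill$\square$

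\section{Homotopy pullbacks\\ of groupoids of lists (Prop.~\ref{p:pb})}\label{a:pb}
(a) An object of $\Sym K\times_{\Sym H}\Sym L$ consists of two lists, a permutation $\pi$, and morphisms $tk_i\to sl_{\pi i}$. By reordering the second list, it is isomorphic to an object with $\pi=\id$. A morphism between two such objects uses the same permutation on both lists. So they form a full subgroupoid isomorphic to $\Sym(K\times_HL)$.

(b) Let $t:K\to H$ be a product projection. Then $\Sym t$ is an isofibration, so strict pullbacks along it are homotopy pullbacks.

An object of $\Sym\Sym H$ is a list with a cutting into consecutive, possibly empty, blocks. A morphism is a morphism of lists with a compatible bijection between the blocks. This additional structure refers only to lengths and permutations, which $\Sym t$ does not change. So the strict pullback of $\mu_H$ along $\Sym t$ is $\Sym\Sym K$. The same argument applies to $\op{cat}$, with two blocks which are each preserved. It applies to $\eta$ and $\op{nil}$, which select the lists of length one and zero.

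(c) A singleton is not isomorphic to the empty list, and $\eta$ is fully faithful. A concatenation has length one exactly when one of its two lists is a singleton and the other is empty.

(d) Put $G=G_A$. Let $Q$ be the groupoid whose objects are those of $\Sym\Sym G$ with one marked entry, and whose morphisms preserve the mark.

An object of the homotopy pullback of $\partial_A$ and $\mu$ consists of a pair $(w,a)$, a list of lists $W$, and an isomorphism $w\cdot\langle a\rangle\to\mu W$. Send it to $W$, marked at the image of the last entry. This functor to $Q$ is surjective on objects. It is fully faithful, because a morphism of $Q$ determines unique compatible morphisms on $w$ and $a$.

Composed with this equivalence, the comparison functor of the square is
\[ (W,v,a)\longmapsto W\cdot\langle v\cdot\langle a\rangle\rangle, \]
marked at the last entry of the last block. It is essentially surjective, since the marked block and the marked entry can be moved to the end. A mark-preserving morphism between two such objects is exactly a triple of morphisms on $W$, $v$ and $a$. So it is also fully faithful.\hfill$\square$

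\end{document}
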